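# Directed and Node-weighted Multiway Cut in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $2$-approximation for Directed Multiway Cut and a deterministic $2(1-1/k)$-approximation for Node-weighted Multiway Cut. Both run in $m^{1+o(1)}$ time on graphs with $m$ edges, polynomially bounded integer weights and any number $k$ of terminals. The ratios match the known hardness thresholds and hold against the natural distance LPs. Chekuri and Madan showed that these factors are attained by near-linear time rounding of any feasible LP solution. However, computing that solution either cost an additional $\varepsilon$ in the ratio or took time far from linear. We remove both losses. For the node-weighted problem we also find an optimum half-integral LP solution in $m^{1+o(1)}$ time.

## 1 Introduction

Let $S$ be a set of $k\ge2$ terminals in a graph $G=(V,E)$. A *multiway cut* is a set of edges or nodes whose removal leaves no path from one terminal to another. We consider two versions of the problem.

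**Directed Multiway Cut (Dir-MC):** $G$ is directed and has edge weights $w_e$. We seek a multiway cut of edges with minimum weight.

**Node-weighted Multiway Cut (Node-wt-MC):** $G$ is undirected and has node weights $w_v$. We seek a multiway cut of nodes with minimum weight.

Throughout, $G$ has $n$ nodes, none isolated, and $m$ edges. Weights are nonnegative integers of size $m^{O(1)}$.

Naor and Zosin [18] gave a $2$-approximation for Dir-MC. Garg, Vazirani and Yannakakis [11] gave a $2(1-1/k)$-approximation for Node-wt-MC. Vertex Cover reduces to both problems [11], so by a recent preprint [19] every constant ratio below $2$ is NP-hard. Under the Unique Games Conjecture, the two ratios are tight for each fixed $k$ as well [5, 10, 15].

The remaining issue is running time. Both algorithms start from an optimum LP solution. For Node-wt-MC, such a solution can be found with $O(n^2\log^2 n\log W)$ maximum flow computations, where $W$ is the largest weight [2], or in $O(mn^3\log k)$ time [12]. For Dir-MC, we know of no earlier method that avoids general linear programming.

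Chekuri and Madan [4] showed how to round any feasible solution of the distance LP in near-linear time. With the multicommodity flow algorithm of [17], this gives ratio $2+\varepsilon$ in $\tilde O(mn/\varepsilon^2)$ time. The dual LP can be written with $O(\log k)$ commodities, so the later algorithm of [6] approximates it in $m^{1+o(1)}/\varepsilon$ time. This route does not give $\varepsilon=0$ in almost-linear time. Indeed, high accuracy for general two-commodity flow is as hard as linear programming [9].

We obtain the exact ratios in almost-linear time.

- For Dir-MC, we find a cut of weight at most twice the LP optimum in $m^{1+o(1)}$ time (Theorem 2.1).
- For Node-wt-MC, we solve the LP exactly and obtain ratio $2(1-1/k)$ in $m^{1+o(1)}$ time (Theorem 3.1).
- Both algorithms are deterministic and need no fractional solution as input.

We do not solve the distance LP for Dir-MC. Instead we solve, exactly, a labeling problem whose optimum lies between the minimum cut weight and twice the LP value. As a lower bound we maintain $O(\log k)$ flows in a reorientation of $G$. Each augmentation comes from an auxiliary flow problem with side constraints, designed so that violating these constraints by a constant factor does no harm. Polylogarithmically many rounds suffice.

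The $m^{o(1)}$ factor comes from the data structures behind almost-linear time maximum flow, and we make no claim of practicality. If a fractional solution is already at hand, the rounding of [4] is faster.

### 1.1 Other related work

Our labeling problem is a directed minimum $0$-extension problem on a modular lattice. Hirai and Mizutani [13] showed that such problems are solvable in polynomial time. The undirected case is Karzanov's minimum $(2,r)$-metric problem [14]. The idea of a second relaxation that loses a factor $2$ and then rounds for free is due to Naor and Zosin [18]. Our contribution is the fast exact algorithm.

Splitting terminals by the bits of their names is standard; see for example [16]. Axiotis et al. [1] used coarse approximations of a residual problem to minimize decomposable submodular functions exactly. Our auxiliary solver follows the potential reduction framework of Chen et al. [8] and uses the dynamic min-ratio cycle data structure of [7].

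## 2 LP relaxation and algorithm for Dir-MC

Let $\mathrm{LP}$ be the optimum value of the distance relaxation

$$\min\Big\{\sum_e w_ex_e \;:\; x\ge0,\ \ \sum_{e\in P}x_e\ge1\text{ for each path }P\text{ from one terminal to another}\Big\}.$$

**Theorem 2.1.** *There is a deterministic $m^{1+o(1)}$-time algorithm for Dir-MC that returns a multiway cut of weight at most $2\,\mathrm{LP}$.*

Identify the terminals with distinct strings in $\{0,1\}^B$, where $B=\lceil\log_2k\rceil$. A *label* is one of the $2^B$ strings or one of the symbols $\bot,\top$. Order the labels so that $\bot$ is least, $\top$ is greatest, and distinct strings are incomparable. Give $\bot$, the strings, and $\top$ the ranks $r=0,1,2$ respectively, and put

$$d(a,b)=r(a\vee b)-r(b).$$

Thus $d(a,b)=0$ if $a\le b$, $d(\top,\bot)=2$, and $d(a,b)=1$ otherwise.

A *labeling* $L$ assigns a label to each node, with $L(s)=s$ for $s\in S$. For $e=(u,v)$ write $d_L(e)=d(L(u),L(v))$, and let $d_L(P)$ be the sum over a path $P$. Define

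$$f(L)=\sum_ew_ed_L(e),\qquad \mu=\min_Lf(L).$$

A path $P$ from a terminal $i$ to a terminal $j\neq i$ has $d_L(P)\ge1$. Equality holds exactly when its labels read

$$i,\dots,i,\ \bot,\dots,\bot,\ j,\dots,j\qquad\text{or}\qquad i,\dots,i,\ \top,\dots,\top,\ j,\dots,j, \tag{1}$$

where the middle run may be empty.

**Theorem 2.2.** *A labeling with $f(L)=\mu$ can be found deterministically in $m^{1+o(1)}$ time.*

Theorem 2.1 follows from this and the next lemma, whose proof is the two-nearest-terminals argument of [4].

**Lemma 2.3.** *The edges with $d_L(e)>0$ form a multiway cut of weight at most $f(L)$. Moreover, $\mu\le2\,\mathrm{LP}$.*

**Proof.** The first claim holds because $d_L(P)\ge1$ on each path between distinct terminals.

For the second, let $x$ be feasible and choose $t\in(0,1)$ uniformly. Let $L(v)$ be the join of the terminals $s$ with $\mathrm{dist}_x(s,v)\le t$. By feasibility, $L$ is a labeling. For $e=(u,v)$, the label $L(u)$ depends only on the two terminals nearest to $u$. Hence $d_L(e)$ is at most the number of these two terminals that satisfy $\mathrm{dist}_x(s,u)\le t<\mathrm{dist}_x(s,v)$. Each does so with probability at most $x_e$. Thus $\mathbb E f(L)\le2\sum_ew_ex_e$. ∎

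The rest of this section proves Theorem 2.2.

### 2.1 A lower bound from flows

Pair each edge $e$ with a new reverse edge $\bar e$, giving $2m$ edges in all. Initially the capacity $c$ is $w$ on the old edges and $0$ on the new ones.

Suppose $0\le J\le c$ is conserved at all nonterminals. *Reversing* $J$ means moving $J(e)$ units of capacity from $e$ to $\bar e$, for every $e$. We have $d(a,b)-d(b,a)=r(a)-r(b)$, and all terminals have rank $1$. So a reversal does not change $\sum_ec_ed_L(e)$, and this sum always equals $f(L)$.

A *class* is the set of strings with a given value in a given position. There are $q=2B$ classes, and the complement $\bar Q$ of a class $Q$ is a class. A *$Q$-flow* is a nonnegative flow, conserved at nonterminals, that uses no edge entering a terminal in $Q$ or leaving a terminal outside $Q$. Its *value* is the amount leaving the terminals in $Q$.

A *state* consists of integer capacities $c$, obtained by reversals, and an acyclic integer $Q$-flow $F_Q$ for each class. We require that $F_{\bar Q}$ is the reverse of $F_Q$ and that

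$$h:=c-\sum_QF_Q\ge0.$$

Let $\mathrm{val}$ be the total value of these flows, and let $\mathrm{gap}=\mu-\mathrm{val}$.

For the analysis, decompose each $F_Q$ into at most $2m$ paths $P$ with weights $\omega_P$, using the reversed paths $\bar P$ for $F_{\bar Q}$. These paths have no internal terminals. For every labeling,

$$f(L)-\mathrm{val}=\sum_eh_ed_L(e)+\sum_P\omega_P\,(d_L(P)-1). \tag{2}$$

In particular, $\mathrm{gap}\ge0$.

### 2.2 The augmenting network

Each state defines a network $\mathcal N$. It has a *main node* $[v,Q]$ for each node $v$ and class $Q$. For terminals $s$, we merge $[s,Q]$ into a source $\mathbf s$ if $s\in Q$, and into a sink $\mathbf t$ otherwise. There is a *return edge* $a_0=(\mathbf t,\mathbf s)$. For each class $Q$ and each $e=(u,v)$ with $h_e>0$, there is a *forward edge* $[u,Q]\to[v,Q]$ of capacity $h_e$.

For each ordered pair of classes $(Q,R)$, including $Q=R$, we add two gadgets.

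| | tail gadget | head gadget |
|---|---|---|
| set $T$ | terminals outside $Q\cup R$ | terminals in $Q\cap R$ |
| port edge, for $v\notin T$ | $o\to v^\circ$ | $v^\circ\to o$ |
| switch edge, for $v\notin T$ | $[v,R]\to[v,Q]$ | $[v,Q]\to[v,R]$ |

Each gadget has its own hub $o$ and its own copies $v^\circ$ of the nodes, where $v^\circ=o$ for $v\in T$. For each $e=(u,v)$ with $F_Q(e)>0$, it also has

- a *copy edge* $u^\circ\to v^\circ$ of capacity $F_Q(e)$, and
- a *back edge* $[v,R]\to[u,R]$.

Within each gadget we impose the *couplings*

$$\mathrm{switch}(v)=\mathrm{port}(v),\qquad \mathrm{back}(e)\le\tfrac1{64}\,\mathrm{copy}(e).$$

Let $\nu$ be the largest flow on $a_0$ in a nonnegative circulation that satisfies the capacities and couplings. The network has $O(q^2m)$ edges.

Informally, a tail gadget transfers to class $R$ the final parts of paths of $F_Q$ that end outside $R$. A head gadget transfers the initial parts of paths that start in $R$. Switch edges record the imbalance created by the transfer. Back edges let class $R$ cancel a small fraction of the flow it has received.

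We can now state the algorithm. Set $\delta=10^8q^4m$ and $Z=17qm^2\delta$.

> **Algorithm 1: Optimum labeling**
>
> 1. Multiply all weights by $Z$. Start with all $F_Q=0$ and $\gamma=2\sum_ew_e$.
> 2. While $\gamma>\delta$, apply Lemma 2.7 with $\Delta=\gamma/(10^4q^2)$. If it certifies $\nu<\Delta$, halve $\gamma$. Otherwise move to the new state.
> 3. Return the labeling given by Lemma 2.8.

### 2.3 The network captures the gap

For a function $\varphi$ on the nodes of a path $P$, let

$$\mathrm{rise}(\varphi,P)=\sum_{(u,v)\in P}(\varphi(v)-\varphi(u))^+ .$$

**Lemma 2.4.** *In every state, $\mathrm{gap}\le5000q^2\nu$.*

**Proof.** Dualize the conservation constraints at the main nodes. By LP duality there are potentials $\pi$ on these nodes, with $\pi(\mathbf s)=1$ and $\pi(\mathbf t)=0$, that have the following property. If $y\ge0$ satisfies the capacities, the couplings, and conservation at the gadget nodes, then

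$$\sum_{a\neq a_0}y_a\big(\pi(\text{start of }a)-\pi(\text{end of }a)\big)\le\nu. \tag{3}$$

The sum is over edges between main nodes. Write $\pi_Q(v)=\pi([v,Q])$.

Consider a path $P$ of $F_Q$, from $i$ to $j$. For each class $R\not\ni j$, take the maximum over $u\in P$ of

$$\pi_R(u)-\pi_Q(u)+\tfrac1{64}\mathrm{rise}(\pi_R,P[u,j]). \tag{4}$$

For each class $R\ni i$, take the maximum over $v\in P$ of

$$\pi_Q(v)-\pi_R(v)+\tfrac1{64}\mathrm{rise}(\pi_R,P[i,v]). \tag{5}$$

These maxima are nonnegative, as $u=j$ and $v=i$ show. Let $\sigma_P$ be their sum.

We realize each positive maximum in (4) using the tail gadget $(Q,R)$. Put $\omega_P$ on the port and switch edges of the maximizer $u$ and on the copy edges of $P[u,j]$. Put $\omega_P/64$ on the back edges of those edges of $P[u,j]$ along which $\pi_R$ increases. Realize (5) in the head gadget in the same way. Finally, saturate each forward edge along which the potential drops. The sum of these assignments is a valid $y$, so (3) gives

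$$\sum_{e=(u,v)}h_e\sum_Q(\pi_Q(u)-\pi_Q(v))^++\sum_P\omega_P\sigma_P\le\nu. \tag{6}$$

For $t\in(0,1)$, call a class $R$ *present* at $v$ if $\pi_R(v)>t$. Let $L_t(v)$ be the join of the strings all of whose classes are present at $v$. This is a labeling, and $L_t(v)$ is monotone in the set of present classes. So $d_{L_t}(u,v)>0$ requires a class that is present at $u$ and not at $v$. Hence

$$\int_0^1d_{L_t}(u,v)\,dt\le2\sum_Q(\pi_Q(u)-\pi_Q(v))^+.$$

Apply (2) to $L_t$ and integrate over $t$. The last inequality, Lemma 2.5 below, and (6) bound the result by $5000q^2\nu$. Since $f(L_t)\ge\mu$ for all $t$, the lemma follows. ∎

**Lemma 2.5.** *For each path $P$ above, $\int_0^1(d_{L_t}(P)-1)\,dt\le2500q^2(\sigma_P+\sigma_{\bar P})$.*

**Proof.** Let $P$ be a path of $F_Q$ from $i$ to $j$, and let $\sigma=\sigma_P+\sigma_{\bar P}$. All values of (4) and (5) are at most $\sigma$. Therefore, on $P$,

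$$\pi_R\le\pi_Q+\sigma\ \text{ if }j\notin R,\qquad \pi_R\ge\pi_Q-\sigma\ \text{ if } i\in R.$$

Taking $R=Q$ and $u=i$ in (4) gives $\mathrm{rise}(\pi_Q,P)\le64\sigma$.

*Truncated potentials.* For each class $R$ with $j\notin R$ or $i\in R$, let $\varphi_R$ be $\pi_R$ truncated pointwise to $[\pi_Q-\sigma,\pi_Q+\sigma]$. We claim that

$$\mathrm{rise}(\varphi_R,P)\le200\sigma. \tag{7}$$

If $j\notin R$, then $\varphi_R=\max(\pi_R,\pi_Q-\sigma)$. Let $u$ be the first node with $\pi_R(u)\ge\pi_Q(u)-\sigma$; it exists because $j$ qualifies. By (4), the rise of $\pi_R$ after $u$ is at most $128\sigma$. Before $u$ we have $\varphi_R=\pi_Q-\sigma$. On the edge entering $u$, the rise of $\varphi_R$ exceeds that of $\pi_Q$ by at most $2\sigma$. The total is at most $(64+2+128)\sigma$.

If $i\in R$, then $\varphi_R=\min(\pi_R,\pi_Q+\sigma)$. Argue in the same way with (5) and the last node $v$ satisfying $\pi_R(v)\le\pi_Q(v)+\sigma$. This proves (7).

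Define $\varphi'_R$ likewise for the path $\bar P$ and class $\bar Q$. It is defined when $i\notin R$ or $j\in R$, and it satisfies (7) along $\bar P$.

Let $V_t$ be the total number of changes from false to true in the sequences $[\varphi_R>t]$ along $P$ and $[\varphi'_R>t]$ along $\bar P$. There are at most $2q$ sequences, so $\int_0^1 V_t\,dt\le400q\sigma$.

*Reading off the labels.* On the nodes of $P$, put

$$\mathrm{lo}=\min_{R\ni i}\pi_R,\quad \mathrm{hi}=\max_{R\not\ni j}\pi_R,\quad \mathrm{lo}'=\min_{R\ni j}\pi_R,\quad \mathrm{hi}'=\max_{R\not\ni i}\pi_R.$$

We have $\pi_Q-\sigma\le\mathrm{lo}\le\pi_Q\le\mathrm{hi}\le\pi_Q+\sigma$. Replacing $\pi_R$ by $\varphi_R$ changes neither $\mathrm{lo}$ nor $\mathrm{hi}$. The primed quantities have the same properties with $\bar Q$ and $\varphi'_R$.

The definition of $L_t$ gives two rules at each node.

- If $\mathrm{lo}>t$, the label is $\top$ when $\mathrm{hi}'>t$, and is $i$ otherwise.
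- If $\mathrm{hi}\le t$, the label is $j$ when $\mathrm{lo}'>t$, and is $\bot$ otherwise.

Two more rules follow by exchanging $i$ with $j$ and primed with unprimed.

If no rule applies, then $\mathrm{lo}\le t<\mathrm{hi}$ and $\mathrm{lo}'\le t<\mathrm{hi}'$. In that case truncation affects no comparison with $t$, and every class has a truncated potential. So in all cases the bits $[\varphi_R>t]$ and $[\varphi'_R>t]$ at a node determine its label.

These bits change at most $2q+2V_t$ times along $P$. Hence, for every $t$,

$$d_{L_t}(P)\le4q+4V_t. \tag{8}$$

*Thresholds with no loss.* Suppose $V_t=0$. Then $\{\mathrm{lo}>t\}$ and $\{\mathrm{hi}>t\}$ are prefixes of $P$, and their primed versions are suffixes. There are three cases.

1. No node has $\min(\mathrm{hi},\mathrm{hi}')>t$. The label is then $i$ where $\mathrm{lo}>t$, is $j$ where $\mathrm{lo}'>t$, and is $\bot$ elsewhere.
2. Some node has $\min(\mathrm{lo},\mathrm{lo}')>t$. Then every node has $\mathrm{lo}>t$ or $\mathrm{lo}'>t$. The label is $i$ where $\mathrm{hi}'\le t$, is $j$ where $\mathrm{hi}\le t$, and is $\top$ elsewhere.
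3. Otherwise $\max_P\min(\mathrm{lo},\mathrm{lo}')\le t<\max_P\min(\mathrm{hi},\mathrm{hi}')$. This confines $t$ to an interval of length at most $2\sigma$.

In the first two cases the labels have the form (1). So $d_{L_t}(P)=1$ outside a set of thresholds of measure at most $2\sigma+400q\sigma$. By (8) and $q\ge2$, the integral is at most

$$4q(2\sigma+400q\sigma)+1600q\sigma\le2500q^2\sigma.\qquad∎$$

### 2.4 Augmenting

We solve $\mathcal N$ only coarsely, using the following theorem. Its proof is in Appendix A.

**Theorem 2.6.** *Let $U=M^{O(1)}$. Suppose we are given:*

- *a directed graph with at most $M$ edges, one of which is $a_0$;*
- *$O(M)$ constraints $y_a\le\lambda y_b$ with $a\ne b$ and $\lambda\in[1/U,U]$, including one with $b=a_0$ for each $a\neq a_0$;*
- *a vector $y^0$ with entries in $[1/U,1]$ that satisfies the constraints.*

*In $M^{1+o(1)}$ deterministic time we can do one of the following.*

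1. *Certify that no nonzero nonnegative circulation satisfies the constraints.*
2. *Find $y>0$ such that $y-y^0$ is a circulation, $y_{a_0}\ge U$, and $y_a\le8\lambda y_b$ for every constraint.*

**Lemma 2.7.** *Given a state and $1\le\Delta\le m^{O(1)}$, in $m^{1+o(1)}$ time we can either certify that $\nu<\Delta$ or find a state whose value is larger by at least $\Delta/(128q)-5qm$.*

**Proof.** Give the port, switch and back edges capacity $\sum_ec_e$. This bound is implied by the other constraints of $\mathcal N$. Apply Theorem 2.6 to the couplings together with the constraints

$$y_a\le\frac{\mathrm{cap}(a)}{\Delta}\,y_{a_0}\qquad(a\neq a_0).$$

Let $y^0$ be $1$ on $a_0$, $1/(64\Delta)$ on back edges, and $1/\Delta$ elsewhere.

If $\nu\ge\Delta$, an optimum circulation scaled to value $\Delta$ satisfies these constraints. So the first outcome certifies $\nu<\Delta$.

In the second outcome, scale $y$ so that $y_{a_0}=\Delta$. Capacities and couplings now hold within a factor $8$. Each node has imbalance at most $\eta=O(q^2m\Delta/U)$. By choosing $U$, we can make $\eta$ smaller than any fixed inverse polynomial in $m$.

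*The transferred flows.* In each tail gadget we define a flow $W$ on the support of $F_Q$, processing the nodes $v\notin T$ in topological order. No edge of the support leaves $T$. For each edge $e$ leaving $v$, set

$$W(e)=\mathrm{copy}(e)\cdot\frac{\mathrm{switch}(v)+\sum_{e'\text{ into }v}W(e')}{\mathrm{port}(v)+\sum_{e'\text{ into }v}\mathrm{copy}(e')}.$$

By induction the fraction lies in $[1/8,8]$. We round it within this range to polylogarithmically many bits. Thus

$$\mathrm{back}(e)\le\tfrac18\mathrm{copy}(e)\le W(e)\le64F_Q(e). \tag{9}$$

The net outflow of $W$ at each $v\notin T$ is $\mathrm{switch}(v)\pm O(\eta)$.

In a head gadget, do the same with all directions reversed. Again (9) holds, and the net inflow at $v\notin T$ is $\mathrm{switch}(v)\pm O(\eta)$.

*The update.* Let $\theta=1/(128q)$, and let $\mathrm{fwd}_Q$ be the flow on the forward edges of class $Q$. Define

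$$F'_Q=F_Q+\theta\Big(\mathrm{fwd}_Q-\sum_{\text{gadgets }(Q,\cdot)}W+\sum_{\text{gadgets }(\cdot,Q)}(W-\mathrm{back})\Big).$$

The first sum has $2q$ terms, so $F'_Q\ge0$ by (9). The terms $W$ cancel when we sum over $Q$. Hence $\sum_QF'_Q\le\sum_QF_Q+8q\theta h\le c$.

Now compare the net outflow of $F'_Q-F_Q$ at $v$ with $\theta$ times the net outflow of $y$ at $[v,Q]$, before merging nodes and ignoring $a_0$. Forward and back edges contribute equally to both. The switch edge of a gadget contributes what its $W$ does, up to $O(\eta)$.

The only remaining contributions are those of $W$ at nodes of $T$. In a tail gadget, these occur at terminals outside both classes. In a head gadget, they occur at terminals inside both classes, with opposite signs.

It follows that $F'_Q$ is conserved up to $O(q\eta)$ at each nonterminal. Also, the net outflows of the $F'_Q$ from the terminals in $Q$ sum to at least $\mathrm{val}+\theta\Delta-O(q^2n\eta)$.

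*Restoring a state.* Round each $F'_Q$ down to even integers. Within these capacities compute an even integer maximum $Q$-flow $J_Q$, using [3]. Rounding lowers each cut by at most $4m$. By the max-flow min-cut theorem, for small enough $\eta$ the flows $J_Q$ have total value at least $\mathrm{val}+\theta\Delta-5qm$.

For each pair $\{Q,\bar Q\}$, reverse $J_{\bar Q}$ and add the resulting $Q$-flow to $J_Q$. Cancel cycles [20], keeping all values even, and call the result $2F_Q$. Finally, reverse one of its two halves, which becomes $F_{\bar Q}$. This gives a state of the same total value. ∎

### 2.5 Recovering the labeling

**Lemma 2.8.** *Given a state with $\mathrm{gap}\le\delta$, in $O(qm)$ time we can find a labeling $L$ with $f(L)\le\mathrm{val}+16qm^2\delta$.*

**Proof.** Let $\chi_Q(v)$ be $1$ if $L(v)\in Q\cup\{\top\}$, and $0$ otherwise. Rewrite (2) as

$$f(L)-\mathrm{val}=\sum_eh_ed_L(e)+\sum_Q\sum_{e=(u,v)}F_Q(e)\big(d_L(e)-\chi_Q(u)+\chi_Q(v)\big). \tag{10}$$

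Each bracket is an integer between $0$ and $3$.

Call a path from a terminal in $Q$ to a terminal outside $Q$ *thick* if $F_Q>\delta$ on all its edges. For an optimum labeling $L^*$, every term of (10) with coefficient above $\delta$ vanishes. So $d_{L^*}(e)=0$ whenever $h_e>\delta$, and $L^*$ has the form (1) on every thick path.

For each $Q$, two graph searches find the edges that lie on thick paths. For each such edge they also give the ends $i,j$ of one thick path through it. The labeling $L^*$ obeys the following rules.

- If $e=(u,v)$ has $h_e>\delta$, then $L(v)\ge L(u)$.
- If $e=(u,v)$ is on a thick path, with chosen ends $i,j$, then for each $(a,b)\in\{(u,u),(u,v),(v,v)\}$,
$$L(b)\not\le j\ \Rightarrow\ L(a)\ge i,\qquad L(a)\not\le i\ \Rightarrow\ L(b)\ge j.$$

Start with $\bot$ at all nonterminals and raise labels only as the rules require. The rules are monotone, so we always have $L\le L^*$, and terminal labels never change. Each label is raised at most twice, so the time is $O(qm)$.

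Consider an edge of a thick path. Both final labels lie in $\{\bot,i,j,\top\}$. Along the edge, the indicator of $L\ge i$ does not increase and that of $L\ge j$ does not decrease. So its bracket in (10) is zero.

Every edge with $F_Q(e)>2m\delta$ lies on a thick path, by the path decomposition. The surviving terms of (10) therefore sum to at most $4m\delta+12qm^2\delta\le16qm^2\delta$. ∎

**Correctness and running time.** Algorithm 1 maintains $\mathrm{gap}\le\gamma$. This holds initially. If $\nu<\Delta$, then Lemma 2.4 gives $\mathrm{gap}<\gamma/2$, which justifies halving $\gamma$.

While $\gamma>\delta$, each augmentation raises $\mathrm{val}$ by at least $\Delta/(256q)=\Omega(\gamma/q^3)$. So there are $O(q^3)$ augmentations between halvings and $O(q^3\log m)$ rounds overall. Each round takes $m^{1+o(1)}$ time, and $q=O(\log m)$.

At the end, Lemma 2.8 gives $f(L)<\mu+Z$. Both $f(L)$ and $\mu$ are multiples of $Z$, so $L$ is optimum. This proves Theorems 2.2 and 2.1. ∎

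**Question 1.** Can Theorem 2.2 be obtained from polylogarithmically many black-box maximum flow computations, and for arbitrary weights?

## 3 LP relaxation and algorithm for Node-wt-MC

As in [4], we attach a pendant terminal to each original terminal. We may then assume that terminals are pairwise nonadjacent and cannot be removed. Let $\mathrm{LP}_{\rm node}$ be the optimum value of

$$\min\Big\{\sum_{v\notin S}w_vx_v\;:\;x\ge0,\ \ x|_S=0,\ \ \sum_{v\in P}x_v\ge1\text{ for each path }P\text{ between distinct terminals}\Big\}.$$

**Theorem 3.1.** *There is a deterministic $m^{1+o(1)}$-time algorithm that finds a half-integral optimum solution of this LP and a multiway cut of weight at most $2(1-1/k)\,\mathrm{LP}_{\rm node}$.*

Replace each nonterminal $v$ by a directed edge $(v^-,v^+)$ of weight $w_v$. For terminals put $s^-=s^+=s$. Replace each edge $uv$ by two *links* $(u^+,v^-)$ and $(v^+,u^-)$, each of weight $1+2\sum_{v\notin S}w_v$. Compute an optimum labeling $L$ by Theorem 2.2, and set

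$$x_v=\tfrac12\,d(L(v^-),L(v^+)).$$

**Lemma 3.2.** *The vector $x$ is an optimum solution of the node LP.*

**Proof.** Any node LP solution gives a directed LP solution of the same cost. Lemma 2.3 therefore gives $f(L)\le2\,\mathrm{LP}_{\rm node}\le2\sum_{v\notin S}w_v$. So $d_L$ vanishes on all links, and $x$ has cost $f(L)/2\le\mathrm{LP}_{\rm node}$.

It remains to check feasibility. A path between distinct terminals $i,j$ gives two directed paths, one in each direction, that use the same edges $(v^-,v^+)$. Its $x$-length is at least $1/2$.

Suppose the length is exactly $1/2$, carried by a node $v$. Labels do not decrease on any other edge of the two directed paths. Hence $L(v^-)\ge i\vee j=\top$ and $L(v^+)\le i\wedge j=\bot$. This gives $x_v=1$, a contradiction. ∎

**Rounding and running time.** We finish with the rounding of [11]. Let $X_i$ be the set of nodes reachable from terminal $i$ through nodes with $x=0$, and let $N_i$ be its outside neighborhood. The sets $X_i$ are disjoint. Nodes of $N_i$ have $x_v\ge1/2$, and a node in two neighborhoods has $x_v=1$.

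Let $H_i$ be the nodes lying only in $N_i$, and let $\ell$ maximize $w(H_\ell)$. Then $\bigcup_{i\ne\ell}N_i$ is a multiway cut. Writing $D$ for the nodes in at least two neighborhoods, its weight is at most

$$w(D)+\Big(1-\frac1k\Big)\sum_iw(H_i)\le2\Big(1-\frac1k\Big)\sum_vw_vx_v.$$

This step takes linear time, which proves Theorem 3.1. ∎

## Appendix A. Proof of Theorem 2.6

We use the fully dynamic min-ratio cycle solver of [7], which maintains its flow with dynamic trees as in [8].

**Theorem A.1 ([7]).** *Consider a directed graph with $N$ edges, where edge $a$ has a length $\ell_a>0$, a gradient $g_a$ and a value $y_a$. Fix $\Gamma,\varepsilon>0$, and suppose all numbers have polylogarithmically many bits. For some $\kappa=N^{-o(1)}\le1$, a deterministic data structure supports changes to the length and gradient of an edge, and* steps. *A step does one of the following.*

- *It certifies that $g\cdot z\ge-\frac1{10}\sum_a\ell_a|z_a|$ for every circulation $z$, with entries of either sign.*
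- *It adds to $y$ a circulation $z$ with $g\cdot z=-\Gamma$ and $\sum_a\ell_a|z_a|\le\Gamma/\kappa$, and reports some edges with their current values.*

*An edge whose length is fixed between reports is reported whenever $\ell_ay_a$ has changed by more than $\varepsilon$ since its last report, or since the start. A sequence of $K$ steps makes at most $N^{o(1)}K\Gamma/\varepsilon$ reports. The total time is $N^{o(1)}$ times the sum of $N$ and the numbers of steps, changes and reports.*

**The potential.** Subdivide edges so that each edge occurs in exactly one constraint, and copy $y^0$ to the pieces. We only add circulations, so the pieces of an edge always have equal values. Let $N=O(M)$ be the new number of edges.

Put $\alpha=1/\ln(32U^2)$. Choose an integer $p=O(\log M)$ with $2^p\ge4N$ and $p2^{-p}\le\alpha/6$. For a constraint $y_a\le\lambda y_b$, put $\rho=y_a/(4\lambda y_b)$. Define

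$$\Psi(y)=\sum_{\text{constraints}}\big(\rho^p+y_a^{-\alpha}+y_b^{-\alpha}\big).$$

Then $\Psi\ge0$ and $\Psi(y^0)\le4N$.

As long as $\Psi(y)\le4N$, every constraint has $\rho\le2$, that is, $y_a\le8\lambda y_b$. Also $y_a\ge(4N)^{-1/\alpha}$, so polylogarithmic precision suffices. If in addition $y_{a_0}\le2U$, then all entries are at most $16U^2$.

**A good direction exists.** Let $\bar y$ be any positive vector with entries at most $32U^2$. For a constraint on $(a,b)$, evaluate at $\bar y$ the quantities $\rho$, $\tau=p\rho^p$ and $\beta_a=\alpha\bar y_a^{-\alpha}$. Note that $\beta_a\ge\alpha/3$. The gradient of $\Psi$ at $\bar y$, and the lengths we use, are

$$g_a=\frac{\tau-\beta_a}{\bar y_a},\qquad g_b=-\frac{\tau+\beta_b}{\bar y_b},\qquad \ell_a=\frac{\tau+\beta_a}{\bar y_a},\qquad \ell_b=\frac{\tau+\beta_b}{\bar y_b}.$$

Let $z\ge0$ satisfy the constraints. We claim that

$$g_az_a+g_bz_b\le-\tfrac13(\ell_az_a+\ell_bz_b). \tag{11}$$

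Write $\xi_a=z_a/\bar y_a$ and $\xi_b=z_b/\bar y_b$. The constraint gives $\xi_a\le\xi_b/(4\rho)$.

- If $\rho\ge1/2$, then $\xi_a\le\xi_b/2$. Hence $\tau(\xi_a-\xi_b)\le-\tau(\xi_a+\xi_b)/3$, and (11) follows.
- If $\rho<1/2$, then $\tau\le\alpha/6\le\beta_a/2$. Hence $g_a\le-\ell_a/3$. Since $g_b=-\ell_b$, (11) follows again.

**The algorithm.** Start with $y=\bar y=y^0$. In the data structure, represent each edge $a$ by two edges in series:

- a working edge with gradient $g_a$ and length $\ell_a$;
- a *sensor* with gradient $0$ and length $\alpha/(3\bar y_a)\le\ell_a$.

Take $\varepsilon=c_1\alpha\kappa/p$ and $\Gamma=\kappa\varepsilon$, where $c_1>0$ is a small absolute constant. Perform steps repeatedly. When the sensor of $a$ is reported, set $\bar y_a=y_a$, and update this sensor and the two working edges of its constraint. Stop when $\bar y_{a_0}\ge3U/2$ for a fixed piece of $a_0$, or when a step returns a certificate.

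Suppose a nonzero nonnegative circulation $z$ satisfies the constraints. The sensors at most double its length, so by (11) its ratio of gradient to length is at most $-1/6$. A certificate from a step therefore gives the first outcome of the theorem.

**Progress.** A step has length at most $\Gamma/\kappa=\varepsilon$. So throughout the step, each $y_a$ is within relative error $6\varepsilon/\alpha=6c_1\kappa/p$ of $\bar y_a$. On this segment, each partial derivative of $\Psi$ differs from $g_a$ by $O(c_1\kappa)\ell_a$. The step therefore changes $\Psi$ by at most

$$-\Gamma+O(c_1\kappa)\cdot\Gamma/\kappa\le-\Gamma/2.$$

By induction, $\Psi(y)\le4N$, $y_{a_0}\le2U$ and $\bar y\le32U^2$ hold throughout.

There are at most $8N/\Gamma=M^{1+o(1)}$ steps. Hence there are $M^{1+o(1)}$ reports, and each causes at most three changes. If we stop with $\bar y_{a_0}\ge3U/2$, then $y_{a_0}\ge U$, and $y$ is the vector required in the second outcome. ∎
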